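\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newcommand{\EE}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The Sharp Multi-Unit Guarantee for Online Selection over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of $k$ identical items who decides online loses a $\Theta(1/\sqrt k)$ fraction of the offline optimum in the worst case, both for IID values and for values in random order. In online selection \emph{over time}, the items are leased instead. A lease earns the customer's value in every period, and its length is fixed when the customer arrives. Tight guarantees for this model have been limited to a single unit.

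We determine the optimal competitive ratio for $k$ units, up to lower-order terms in the loss. It is
\[
1-\Big(\frac16+o(1)\Big)\frac{\ln^2k}{k}.
\]
The guarantee holds for arbitrary values in random order, and our policy uses only relative ranks and does not know the horizon. The matching impossibility result holds for IID values with a known distribution and a known horizon. Thus leasing improves on the loss of selling almost quadratically, and prior information does not change even the leading constant.
\end{abstract}

\section{Introduction}

Prophet inequalities and secretary problems quantify the cost of deciding on each value at the moment it arrives \citep{KS77,HK82}. The cost is measured by the \emph{competitive ratio}, the expected reward of an online policy divided by the expected offline optimum. For a single item this ratio is a constant below one. For $k$ identical items it is $1-\Theta(1/\sqrt k)$, and this rate is insensitive to the input model. It holds for independent values with known distributions \citep{HKS07,Alaei14} and for adversarial values in random order \citep{Kleinberg05}. A loss of this order is unavoidable even for IID values from a known distribution \citep{AG19,BKK22}.

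In the \emph{prophet inequality over time} (POT) of \citet{APS23}, the item is leased rather than sold. On seeing a value, the decision-maker commits the item for a number of periods of her choice and collects the value in each of them. The offline optimum always holds the best value seen so far. For IID values, \citet{PSV24} computed the optimal ratio for each horizon by convex optimization and identified its limit as approximately $0.609$. For independent values that are not identically distributed, \citet{CO24} showed that the optimal ratio is $1/2$.

Most lessors own many units. With $k$ units, the offline optimum holds the $k$ best values seen so far, and it releases a customer exactly when a better one appears. An online policy must announce the release date in advance. With one unit and IID values, it is optimal to lease for a single period or until the end \citep{APS23}, so the problem is close to optimal stopping. With $k$ units, the policy has to manage a calendar of $k$ return dates. It is not clear in advance whether the ratio even tends to one, or how it compares with the $1-\Theta(1/\sqrt k)$ ratio of selling.

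\subsection{Our Contribution and Results}

Let $\gamma_k$ be the optimal worst-case ratio with $k$ units when the values are IID and the policy knows their distribution and the horizon. Let $\gamma^{\mathrm{ro}}_k$ be the optimal worst-case ratio when arbitrary values arrive in random order and the policy sees only relative ranks and does not know the horizon.

\begin{theorem}\label{thm:main}
As $k\to\infty$, both $1-\gamma_k$ and $1-\gamma_k^{\mathrm{ro}}$ equal $\big(\frac16+o(1)\big)\frac{\ln^2k}{k}$.
\end{theorem}

The same formula follows for every model between these two, such as IID values from an unknown distribution. The statement is asymptotic, and we do not claim useful bounds for small $k$. Table~\ref{tab} compares it with earlier results.

\medskip\noindent{\bf An ordinal policy without a horizon.}
Our policy has three parts. The first is a \emph{plan}, which assigns a lease length to each relative rank and adjusts these lengths at all time scales to offset the fluctuations observed so far. The second \emph{cancels} planned leases, before they are granted, when the arrivals are unusually strong. The third is a family of \emph{queues} that refills the capacity left by cancellations. The plan determines the constant $1/6$, and the other two parts make it feasible at a lower-order cost. Since the policy ignores the horizon, its guarantee also holds under every nonincreasing discount sequence. The analysis is in Section~\ref{sec:policy}.

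\medskip\noindent{\bf Tightness via the cost of rare shortages.}
Informally, the constant arises as follows. Fix a period $s$ and consider a window just before $s$ in which $w$ customers are expected to enter the top $k$. Their number fluctuates by about $\sqrt w$. Leases cannot be interrupted, so a policy that is short by $\sqrt w$ units must turn away customers it would have kept for much longer than the window. It can afford such a shortage only with probability about $w^{3/2}/k$. At the start of the window it must therefore leave about
\[
m(w)=\sqrt{2w\ln(k/w^{3/2})}
\]
extra units uncommitted for period $s$. These units are later filled by slightly inferior customers on short leases. The resulting loss per period is
\[
\int_1^{k^{2/3}}\frac{m'(w)^2}{2}\dd w\approx\int_1^{k^{2/3}}\frac{\ln(k/w^{3/2})}{4w}\dd w=\frac{\ln^2k}{12},
\]
and the offline optimum earns about $k/2$ per period on the worst instance. Section~\ref{sec:tight} proves that every policy pays this cost.

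\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & Input & Optimal ratio\\ \hline\hline
Selling $k$ units & known IID, or random order & $1-\Theta(1/\sqrt k)$\\
Leasing one unit \citep{PSV24} & known IID, $n\to\infty$ & $\approx0.609$\\
Leasing one unit \citep{CO24} & known independent & $1/2$\\ \hline
Leasing $k$ units (this paper) & known IID, or random order & $1-(\frac16+o(1))\ln^2k/k$\\ \hline
\end{tabular}
\caption{Competitive ratios for selling and leasing.}\label{tab}
\end{table}

\subsection{Related Work}

Besides the works on POT cited above, \citet{Disser20} and \citet{CPS26} study cost-minimization problems with contract lengths chosen online. In the temp secretary problem \citep{Fiat15}, the contracts have a prescribed length. For $k$ concurrent contracts of relative length $\delta$, \citet{KT16} obtain a ratio of $1-O(1/\sqrt k)-O(\sqrt\delta)$. Our faster rate depends on the freedom to choose lease lengths.

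For selling, the multi-secretary literature obtains small regret under assumptions on a known distribution. The regret is bounded for a fixed finite support \citep{AG19} and logarithmic for regular densities \citep{Bray19}. It is of order $\log^2$ for bounded densities with gaps \citep{JMZ25,Zhang26}. These bounds are not uniform over distributions \citep{BKK22}. Ours is uniform, and its $\log^2$ rate has a different cause, since our hard distribution has no gap. Logarithmic losses also occur in overloaded loss systems with exogenous service times \citep{XGK25,Bray26}.

We use several known ideas. Comparing a policy with the benchmark one quantile at a time is standard for tight prophet inequalities \citep{JMZ22,PSV24}. The corrections in our plan are a version of re-solving \citep{JK12}, organized by the tent functions of the Faber--Schauder system. Admitting inferior customers only above a logarithmic reserve is familiar from loss systems \citep{XGK25}. What is new here is the trade-off between reserves and shortages at every time scale, and a policy that achieves it with irrevocable leases.

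\section{Preliminaries}\label{sec:prelim}

There are $k$ units and $n$ periods. In period $t$, a value $X_t\ge0$ is revealed and the policy irrevocably gives it a \emph{lease}: a possibly empty interval of periods starting at $t$. No period may be covered by more than $k$ leases. In each period $s\le n$, the policy earns the sum of the values whose leases cover $s$. The offline optimum holds the $\min\{k,s\}$ largest values among $X_1,\dots,X_s$ in period $s$. This is feasible because a value that leaves the top $k$ never returns. We write $E_{n,k}$ for its expected reward.

The ratio $\gamma_k$ is the infimum, over $n$ and over distributions with finite positive mean, of the optimal online reward for IID values divided by $E_{n,k}$. A policy is \emph{ordinal} if in period $t$ it sees only the rank $r_t$ of $X_t$ among $X_1,\dots,X_t$, where rank one is best and ties are broken at random. It is \emph{horizon-free} if it does not use $n$. The ratio $\gamma_k^{\mathrm{ro}}$ is the best guarantee of an ordinal horizon-free policy over all $n$ and all values $v_1\ge\dots\ge v_n\ge0$ presented in uniformly random order. Conditioning an IID sequence on its multiset of values shows that $\gamma^{\mathrm{ro}}_k\le\gamma_k$.

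In the random-order model, let $J_t$ be the index of the value arriving in period $t$, and let $H_s(j)$ be the number of leases covering $s$ with $J_t\le j$. With $v_{n+1}=0$, the policy earns $\sum_j(v_j-v_{j+1})\sum_s\EE H_s(j)$. By Jensen's inequality,
\[
E_{n,k}\le\sum_j(v_j-v_{j+1})P(j/n),\qquad\text{where }P(q)=\sum_{s=1}^n\min\{k,sq\}.
\]
It therefore suffices to compare $\sum_s\EE H_s(j)$ with $P(j/n)$ for each $j$.

Let $U_t=(r_t-\xi_t)/t$, where the $\xi_t$ are independent and uniform on $(0,1)$. The $U_t$ are then independent and uniform on $(0,1)$. The next lemma shows that they can replace the true quantiles.

\begin{lemma}\label{lem:ranks}
Let $q=j/n$. If $0<p<q$, then $\sum_t\Pr(U_t\le p,\,J_t>j)\le\frac{q}{2(q-p)}$. If $p>q$, then $\sum_t\Pr(U_t>p,\,J_t\le j)\le\frac{q}{2(p-q)}$.
\end{lemma}

\begin{proof}
Let $N_t$ count the periods $t'\le t$ with $J_{t'}\le j$. Given the set of the first $t$ arrivals, $U_t$ is uniform, and $J_t\le j$ exactly when $U_t<N_t/t$. So the two probabilities are $\EE(pt-N_t)^+/t$ and $\EE(N_t-pt)^+/t$.

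Expectations of convex functions of a sample sum can only increase when sampling without replacement is changed to sampling with replacement \citep[Theorem 4]{Hoeffding63}. We may therefore take $N_t$ to be a sum of independent Bernoulli$(q)$ variables. For a random walk $W_t$ with IID steps, $\sum_{t\le n}\EE W_t^+/t=\EE\max_{0\le t\le n}W_t$ \citep{Spitzer56}. If the steps have mean $-\mu<0$ and variance $\sigma^2$, this is at most $\sigma^2/(2\mu)$ \citep{Kingman62}. Here $\mu=|p-q|$ and $\sigma^2\le q$.
\end{proof}

In period $t$ we create a \emph{real point} of rank $U_t$ and independent \emph{dummy points} with ranks uniform on $(1,2),(2,3),\dots$. Dummy points never receive units. Their only purpose is to make the supply of ranks uniform on $(0,\infty)$.

Throughout, $\Lambda=\ln k$, $h=\ln\ln k$, and $k$ is large in terms of a fixed $\varepsilon\in(0,10^{-3})$. Implied constants may depend on $\varepsilon$, except that the constant in $O(\varepsilon)$ is absolute. No estimate depends on $n$ or on the period considered. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $k^{-\omega(1)}$.

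\section{An Optimal Ordinal Policy}\label{sec:policy}

\begin{theorem}\label{thm:policy}
For every $\varepsilon\in(0,10^{-3})$ and all sufficiently large $k$, there is an ordinal horizon-free policy with competitive ratio at least $1-(\frac16+O(\varepsilon))\Lambda^2/k$ in the random-order model.
\end{theorem}

We first state what the policy must achieve and deduce the theorem. The rest of the section constructs and analyzes it.

\subsection{The Key Estimate}

In period $s$, the offline optimum holds roughly the points of rank at most $k/s$. The following lemma reproduces this set online, with \emph{tentative} leases that are allowed to exceed the capacity very rarely.

\begin{lemma}[Key Estimate]\label{lem:key}
There are an online horizon-free rule that gives each point a tentative lease, and nonincreasing functions $\Phi,\Psi:[0,\infty)\to[0,k]$ with
\[
\int_0^\infty\Phi\le\Big(\frac1{12}+O(\varepsilon)\Big)\Lambda^2,\qquad\int_0^\infty\Psi=o(\Lambda^2),\qquad\Psi(1/4)=0,
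\]
with the following properties. If $s<k/2$, every real point from periods $1,\dots,s$ has a lease covering $s$. If $s\ge k/2$, then:
\begin{enumerate}[itemsep=0pt,label=\normalfont(\roman*)]
\item Every point whose lease covers $s$ has rank at most $3k/s$, and w.o.p.\ there are fewer than $k$ such points.
\item For $x\ge0$, the expected number of points of rank at most $(1+x)k/s$ whose lease covers $s$ is at least $k-\Phi(x)-o(\Lambda^2)$.
\item For $0\le x\le1$, the expected number of points from periods $1,\dots,s$ of rank at most $(1-x)k/s$ whose lease does not cover $s$ is at most $\Psi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:policy}]
Give the real point of period $t$ its tentative lease if a unit is free, and refuse it otherwise. This is feasible because every lease starts in the current period.

Fix $j$ and put $q=j/n$. A refusal in period $t$ requires $t>k$ and $k$ earlier tentative leases covering $t$. By (i), this event has probability $k^{-\omega(1)}$. It is independent of $(U_t,J_t)$, because $J_t$ is a function of $r_t,\dots,r_n$. Refusals thus reduce $\EE H_s(j)$ by at most $k^{-\omega(1)}s\min\{q,3k/s\}$. This is a negligible fraction of $\min\{k,sq\}$, and we ignore it.

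Let $\delta_s=\min\{k,sq\}-\EE H_s(j)$. Then $\delta_s\le k$, and $\delta_s=0$ for $s<k/2$. Put $s_0=k/q\ge k$ and $x=|s/s_0-1|$. If $s>s_0$, then $q=(1+x)k/s$. We apply (ii) and Lemma~\ref{lem:ranks} with $p=(1+(1-\varepsilon)x)k/s$. Since $p<1$, only real points are counted, and
\begin{equation}\label{eq:late}
\delta_s\le\Phi((1-\varepsilon)x)+o(\Lambda^2)+\min\Big\{k,\frac{1+x}{2\varepsilon x}\Big\}.
\end{equation}
If $k/2\le s\le s_0$, then $q=(1-x)k/s$. Part (iii) and Lemma~\ref{lem:ranks} with $p=(1-x/2)k/s$ give
\begin{equation}\label{eq:early}
\delta_s\le\Psi(x/2)+\min\Big\{k,\frac{1-x}{x}\Big\}.
\end{equation}
On each side of $s_0$, consecutive values of $x$ differ by $1/s_0$. Hence the bounds \eqref{eq:early} sum to $o(s_0\Lambda^2)$.

If $s_0<n$, the bounds \eqref{eq:late} sum to at most $(\frac1{12}+O(\varepsilon))n\Lambda^2$, while $P(q)\ge kn/2$. This gives the claimed ratio.

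If $s_0\ge n$, only \eqref{eq:early} is needed. For $s<s_0/2$ it gives $\delta_s\le2sq/k$, a $2/k$ fraction of the corresponding term of $P(q)$. Periods $s\ge s_0/2$ exist only if $n\ge s_0/2$, and then $P(q)\ge qn^2/2\ge ks_0/8$. So the relative loss is $o(\Lambda^2/k)$.
\end{proof}

\begin{corollary}
The guarantee of Theorem~\ref{thm:policy} also holds when the rewards of both the policy and the offline optimum in period $s$ are multiplied by $\omega_s$, for any $\omega_1\ge\dots\ge\omega_n\ge0$.
\end{corollary}

\begin{proof}
The policy is horizon-free, so Theorem~\ref{thm:policy} applies to every prefix of the input, conditionally on its set of values. The weighted reward is a nonnegative combination of prefix rewards.
\end{proof}

\subsection{The Leasing Rule}

We measure time by the \emph{clock} $\tau(t)=k\ln t$, with distance $d(t,s)=|\tau(s)-\tau(t)|$. Times are real numbers and periods are integer times. The \emph{weight} of period $t$ is $k/t$. After time $k/5$, the periods in a clock interval of length $w\le k$ have total weight $w+O(1)$. Define
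\begin{gather*}
w_0=\Lambda^2,\qquad w_1=k^{2/3}\Lambda^{1/2},\qquad\beta=\frac{w_1}{k},\qquad L(w)=\frac12\ln^+\frac{k^2}{(w+w_0)^3}+50\varepsilon\Lambda,\\
\eta(w)=\sqrt{\frac{L(w)}{2(w+w_0)}}+\beta,\qquad m(w)=\sqrt{2w_0L(0)}+\int_0^w\eta,\qquad k'=k-m(w_1).
\end{gather*}
Here $m(w)$ is the reserve kept for a time at distance $w$, and $\eta=m'$ is the rate at which it is filled. Since $L$ is nonincreasing and of order $\Lambda$, the function $\eta$ is decreasing, and direct integration gives
\begin{gather}
\eta(w)=\Theta\Big(\sqrt{\tfrac{\Lambda}{w+w_0}}+\beta\Big),\quad m(w)=\Theta\big(\sqrt{\Lambda(w+w_0)}+\beta w\big),\quad m(w)^2\ge2(w+w_0)L(w),\label{eq:orders}\\
\beta w_1=\Lambda^{1/4}\sqrt{\Lambda w_1},\qquad\beta^2w_1=\Lambda^{3/2},\qquad\int_0^{w_1}\frac{\eta^2}{2}\le\Big(\frac1{12}+O(\varepsilon)\Big)\Lambda^2.\label{eq:cost}
\end{gather}

In period $t$, each point of rank $U>k/t$ is declared \emph{spare} with probability $\varepsilon$. All other points are \emph{regular}. A regular point has \emph{score} $V=U$ if $U\le k/t$, and $V=k/t+(1-\varepsilon)(U-k/t)$ otherwise. The scores in each period have unit intensity on $(0,\infty)$.

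\paragraph{Step 1: the plan.}
A regular point of period $t$ is \emph{planned} to cover the times $s\ge t$ with $V\le\theta(s,t)$. The threshold $\theta$ is a correction of the baseline
\[
\theta_0(s,t)=\frac{k'}{s}+\frac kt\,\eta(w)\one\{w\le w_1\},\qquad w=d(t,s).
\]
For $s\ge k/4$ and $t\le s$ with $w\le w_1+O(1)$, comparing the sum with an integral gives
\begin{equation}\label{eq:base}
\sum_{t'\le t}\theta_0(s,t')=k-m(w)-(s-t)\frac{k'}s+O(1).
\end{equation}

The \emph{levels} are the numbers $\ell=4^iw_0\le k/100$ with $i\ge0$. A level is \emph{short} if $4\ell\le w_1$ and \emph{long} otherwise. A \emph{node} of level $\ell$ is a time $\nu\ge k/4$ with $\tau(\nu)\in\ell\mathbb Z$. It has a tent $\phi_{\ell,\nu}(s)=(1-d(\nu,s)/\ell)^+$ and a block of periods $I_{\ell,\nu}=\{t:\tau(\nu)-3\ell<\tau(t)\le\tau(\nu)-2\ell\}$. We set
\[
\theta(s,t)=\theta_0(s,t)+\sum_{\ell,\nu}c_{\ell,\nu}\,\phi_{\ell,\nu}(s)\,\frac{\one\{t\in I_{\ell,\nu}\}}{|I_{\ell,\nu}|}.
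\]
Level $\ell$ acts only when $\ell<d(t,s)<4\ell$, so at most one term of the sum is nonzero.

Let $A_s(t)$ be the number of points from periods $t'\le\min\{t,s\}$ that are planned to cover $s$. Summing over the same periods, put
\[
Y_s(t)=A_s(t)-\sum_{t'}\theta(s,t'),\qquad D_s(t)=A_s(t)-\sum_{t'}\theta_0(s,t').
\]
Thus $Y$ is the noise and $D$ is the excess over the baseline. Write $C_\ell(s)=\sum_\nu c_{\ell,\nu}\phi_{\ell,\nu}(s)$, and let $C_{>\ell}$ and $C_{\ge\ell}$ be the corresponding sums over levels. With $t_{\ell,\nu}$ the time at distance $3\ell$ before $\nu$, we choose
\[
c_{\ell,\nu}=-Y_\nu(t_{\ell,\nu})-C_{>\ell}(\nu),\quad\text{clipped to }[-\bar c_\ell,\bar c_\ell],\qquad\bar c_\ell=\begin{cases}\sqrt\ell\,\Lambda^{1/3}&\ell\text{ short},\\ \sqrt\ell\,\Lambda^{2/3}&\ell\text{ long}.\end{cases}
\]
The coefficients in $C_{>\ell}(\nu)$ are chosen at distance more than $8\ell$ before $\nu$. Hence $\theta(\cdot,t)$ is determined before period $t$.

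\paragraph{Step 2: cancellations.}
From period $k/4$ on, a planned lease is cancelled on arrival in either of two cases. Cancelled leases still count in $A$, $Y$ and $D$.

\emph{Guard.} A point of period $t$ is \emph{marginal} for a period $s$ if it is planned to cover $s$, the distance $w=d(t,s)$ is at most $w_1$, and $V>k'/s+\varepsilon(k/t)\eta(w)$. Its lease is cancelled if it is marginal for some $s$ with $D_s(t)>\varepsilon m(w)$.

\emph{Alarms.} The \emph{scales} are the numbers $w=(1+\varepsilon)^i\varepsilon w_0\le2w_1$ with $i\ge0$. Let $S_t$ be the sum over $t'\le t$ of the number of scores at most $k/t'$ in period $t'$, minus its mean. An alarm of scale $w$ sounds in period $t_1$ if $S_{t_1}-S_{t_0}>(1-8\varepsilon)m(w)$ for some $t_0<t_1$ with $d(t_0,t_1)\le w$. It is \emph{in force} in the periods $t>t_1$ with $d(t_1,t)\le w$. In these periods it cancels every lease with $V>(k/t)(1-x_w)$, where $x_w=h^2\eta(w)$.

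Let $M(s)$ be the number of uncancelled planned leases covering $s$.

\paragraph{Step 3: queues.}
Let $\rho_i=100^ih^4\beta$ for all $i\ge0$ with $\rho_i\le h^4\Lambda^{-1/2}$, and let $R_i=h^8\Lambda/\rho_i$. Put $b_0=0$ and $b_{i+1}=b_i+8\rho_i/\varepsilon$. \emph{Band} $i$ in period $t$ consists of the spare points with $Ut/k-1\in(b_i,b_{i+1}]$. It has $8\rho_ik/t$ points in expectation, and at most two if $t\ge k/4$.

A point admitted to queue $i$ in period $t$ receives an \emph{exit time}. This is the least multiple of $1/\rho_i$ that exceeds $\tau(t)$ and all earlier exit times of that queue. Its lease covers the periods $t'\ge t$ with $\tau(t')$ below its exit time. Let $Q_i(t)$ count the leases of queue $i$ covering $t$, and define the slack
\[
F_i(t)=k-M(t)-\sum_{i'\le i}Q_{i'}(t).
\]
In each period $t\ge k/4$, we process the regular points and then the queues in increasing order. Queue $i$ is \emph{open} if at its turn $F_i(t)\ge R_i$ and $Q_i(t)\le\sqrt k$. It then admits all points of its band, and otherwise it admits none. In particular, every queue lease has clock length at most $k^{0.9}$.

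The tentative leases are the uncancelled planned leases and the queue leases.

\subsection{Analysis of the Plan}

We begin with deterministic properties. The proof is deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem:det}
The following holds.
\begin{enumerate}[itemsep=0pt,label=\normalfont(\alph*)]
\item The function $\theta(\cdot,t)$ is nonincreasing, and $0\le\theta(s,t)\le2k/s$. A correction to $\theta_0(s,t)$ has size $o(1)(k/t)\eta(d(t,s))$, and size $o(\beta)k/t$ if its level is long.
\item For $u>0$, we have $\sum_\ell\bar c_\ell\min\{1,u/\ell\}=o(\min\{u,m(u)\})$.
\item Let $k/4\le s'\le s''$ and $u=d(s',s'')$. For every set $T$ of periods $t\le s'$,
\[
\sum_{t\in T}\big(\theta(s',t)-\theta(s'',t)\big)\le u|T|/s'+O(\min\{u+1,m(u)\}).
\]
\end{enumerate}
\end{lemma}

All our probability estimates concern counts of the following kind. In each period, choose a set of scores (or of ranks of spare points) based on the past, and let $Z$ count the points that fall in the chosen sets. Let $\bar Z$ be the sum of the conditional means, which we call the \emph{compensator}. Each summand is conditionally a sum of independent indicators, so $\EE\exp(a(Z-\bar Z)-(e^a-1-a)\bar Z)\le1$ for all real $a$. Consequently,
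\begin{gather}
\Pr(|Z-\bar Z|\ge z)\le2e^{-z^2/(2v+2z)}\quad\text{if $\bar Z\le v$ surely},\label{eq:bern}\\
\bar Z/2-h\Lambda\le Z\le2\bar Z+h\Lambda\quad\text{w.o.p.}\label{eq:mult}
\end{gather}
In particular, \eqref{eq:bern} gives $|Z-\bar Z|=O(\sqrt{h\Lambda v}+h\Lambda)$ w.o.p.

Fix a period $s\ge k/2$ for the rest of the section, and call a time \emph{near} $s$ if it is within distance $k/5$. We apply the w.o.p.\ bounds simultaneously to all windows within distance $k/3$ of $s$. To justify this, take a union bound over endpoints with integer clock values. Rounding an endpoint costs $O(h\Lambda)$. Indeed, in a unit clock interval, both the arrivals of rank $O(k/t)$ and the ends of planned leases have compensator $O(1)$, the latter by Lemma~\ref{lem:det}(c).

\begin{lemma}\label{lem:noise}
The following holds.
\begin{enumerate}[itemsep=0pt,label=\normalfont(\alph*)]
\item W.o.p., all times $s',s'',t',t''$ within distance $k/3$ of $s$ satisfy
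\[
|Y_{s'}(t')-Y_{s''}(t'')|=O(\sqrt{h\Lambda u}+h\Lambda),\qquad u=d(s',s'')+d(t',t'').
\]
\item Each long node near $s$ satisfies $\Pr(|c_{\ell,\nu}|>z\sqrt\ell)\le O(e^{-\Omega(z)})+k^{-\omega(1)}$.
\item W.o.p., $|D_{s'}(t)|=o(\beta w_1)$ for all $s'$ near $s$ and $t\le s'$ with $d(t,s')\le2w_1$.
\item With probability $1-e^{-\Omega(\sqrt\Lambda)}$, we have $|D_{s'}(t)|=o(m(w))$ for all $t\le s'$ such that $w=d(t,s')\le w_1$ and $d(s,s')\le\Lambda^{4/5}(w+w_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}, the difference in (a) is a signed sum of at most three centered counts, each with compensator $O(u+1)$. So (a) follows from \eqref{eq:bern}.

Let $\osc(s',u)$ be the largest such difference over times within distance $u$ of $s'$. The function $C_{>\ell}$ is affine in the clock between consecutive nodes of level $\ell$. Hence, if the nodes of level $\ell$ adjacent to $s'$ are not clipped,
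\begin{equation}\label{eq:interp}
C_{\ge\ell}(s')=-\sum_\nu\phi_{\ell,\nu}(s')\,Y_\nu(t_{\ell,\nu}).
\end{equation}
This identity has two consequences.

First, suppose that the nodes of level $4\ell$ adjacent to a node $\nu$ of level $\ell$ are not clipped. Then, before clipping, $c_{\ell,\nu}$ is a fixed convex combination of at most two differences of $Y$ at times within distance $16\ell$ of $\nu$. At the top level, it is a centered count with compensator $O(k)=O(\ell)$. By (a) and downward induction on $\ell$, w.o.p.\ no long node within distance $k/4+2\ell$ of $s$ is clipped, since $\sqrt{h\Lambda\ell}=o(\bar c_\ell)$. Together with \eqref{eq:bern}, this proves (b).

Second, if $t\le s'$ and $d(t,s')\le\ell$, then the levels $\ell$ and above have finished acting on $s'$ by time $t$. The lower levels contribute $o(m(\ell))$ by Lemma~\ref{lem:det}(b). So, when the nodes of level $\ell$ adjacent to $s'$ are not clipped,
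\begin{equation}\label{eq:resid}
|D_{s'}(t)|\le\osc(s',4\ell)+o(m(\ell)).
\end{equation}
Taking the least level $\ell\ge2w_1$ and using (a) and \eqref{eq:cost} proves (c).

For (d), we claim that with probability $1-e^{-\Omega(\sqrt\Lambda)}$,
\[
\osc(s',16\ell)\le\sqrt\ell\,\Lambda^{1/4}\qquad\text{for all levels $\ell\le4w_1$ and all $s'$ with $d(s,s')\le\Lambda\ell$.}
\]
Use a grid of spacing $\ell/\Lambda$. There are $\Lambda^{O(1)}$ relevant differences on these grids, and by \eqref{eq:bern} each exceeds $\frac12\sqrt\ell\Lambda^{1/4}$ with probability $e^{-\Omega(\sqrt\Lambda)}$. By (a), rounding to the grid costs $O(\sqrt{h\ell}+h\Lambda)=o(\sqrt\ell\Lambda^{1/4})$. This proves the claim.

The downward induction now continues through the short levels: no node of level $\ell\le4w_1$ within distance $\Lambda\ell$ of $s$ is clipped. Apply \eqref{eq:resid} with the least level $\ell\ge w$. Since $\ell=\Theta(w+w_0)$, both terms are $o(m(w))$.
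\end{proof}

\subsection{Analysis of the Cancellations}

The function $L$ was chosen to make the next lemma hold. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:alarm}
Fix a scale $w$ and a clock interval of length $2kx_w$ after time $k/3$. The probability that an alarm of scale $w$ is in force somewhere in the interval is at most $k^{-13\varepsilon}$. W.o.p., the periods of the interval in which one is in force have total weight $O(hw)$.
\end{lemma}

Let $y_t$ be the maximum of $3\beta$ and the numbers $x_w$ of the alarms in force in period $t$. It is determined before period $t$, and $y_t=o(1)$. A lease cancelled by the guard has $V>(k/t)(1-3\beta)$, so every cancelled lease has $V>(k/t)(1-y_t)$. For $d(t,s')>w_1$, Lemma~\ref{lem:det}(a) gives $\theta(s',t)\le(k/t)(e^{-d(t,s')/k}+\beta)$. Therefore, for $3\beta\le y=o(1)$,
\begin{equation}\label{eq:reach}
\text{a point with $V>(k/t)(1-y)$ is planned to cover $s'$ only if $d(t,s')\le2ky$.}
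\end{equation}

We now show that cancellations rarely affect period $s$, and that they nevertheless prevent overflow.

\begin{lemma}\label{lem:typical}
With probability $1-e^{-\Omega(\sqrt\Lambda)}$, we have $M(s)\ge k-2m(0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:reach} and Lemma~\ref{lem:alarm}, an alarm cancels some lease covering $s$ with probability $O(\Lambda k^{-13\varepsilon})$.

Next, consider a point of period $t$ that is planned to cover $s$ and is marginal for $s'$. Put $w=d(t,s')$ and $u=d(t,s)$. We claim that $u=O(\Lambda^{3/4}(w+w_0))$. By \eqref{eq:reach}, $u\le6w_1$, which suffices if $w+w_0\ge w_1\Lambda^{-3/4}$. Otherwise $\eta(w)=\Omega(\Lambda^{1/8}\beta)$, and
\[
1-3\beta+\varepsilon\eta(w)\le Vt/k\le1+2\eta(u).
\]
So $\eta(u)=\Omega(\eta(w))$, and \eqref{eq:orders} gives $u=O(w+w_0)$. This proves the claim.

On the event of Lemma~\ref{lem:noise}(d), it follows that $D_{s'}(t)=o(m(w))$, so the guard cancels no lease covering $s$. On the same event, \eqref{eq:base} gives $A_s(s)=k-m(0)+o(m(0))$.
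\end{proof}

\begin{lemma}\label{lem:safe}
W.o.p., $M(s)<k$.
\end{lemma}

\begin{proof}
Let $t$ be the last period with an uncancelled point that is marginal for $s$. If there is none, let $t$ be the last period before $s$ with $d(t,s)>w_1$. Put $w=d(t,s)$. We have $D_s(t)\le\varepsilon m(w)$, by the guard in the first case and by Lemma~\ref{lem:noise}(c) in the second. By \eqref{eq:base},
\begin{equation}\label{eq:start}
A_s(t)\le k-(1-\varepsilon)m(w)-(s-t)k'/s+O(1).
\end{equation}
An uncancelled point from a period $t'\in(t,s]$ that covers $s$ has score at most $k'/s+\varepsilon(k/t')\eta(d(t',s))$. By \eqref{eq:mult}, at most $3\varepsilon m(w)$ of these points have score above $k'/s$. It remains to count the scores at most $k'/s$.

On every subwindow of $(t,s]$, the centered number of such scores differs from the increment of $S$ by a centered count with compensator $O(\beta w+1)$. By \eqref{eq:bern}, this difference is $o(m(w))$. Let $w^+$ be the least scale that is at least $w$. Then $m(w^+)\le(1+\varepsilon)m(w)$.

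Let $t_1$ be the first period in $(t,s]$ with $S_{t_1}-S_t>(1-8\varepsilon)m(w^+)$, or $t_1=s$ if there is none. The increments of $S$ are $O(1)$. Hence the number of scores at most $k'/s$ in $(t,t_1]$ is at most
\[
(t_1-t)k'/s+(1-7\varepsilon)m(w)+o(m(w)).
\]
If $t_1<s$, an alarm of scale $w^+$ is in force throughout $(t_1,s]$. Write $x=x_{w^+}\ge h^2\beta$ and $u=d(t_1,s)$. The uncancelled points in these periods have score at most $(1-x/2)k'/s$. By \eqref{eq:bern}, their number exceeds $(s-t_1)k'/s$ by at most
\[
O(\sqrt{h\Lambda u}+h\Lambda)-xu/3\le O(h\Lambda/x)=o(m(w)),
\]
where we used $\eta(w^+)m(w^+)=\Omega(\Lambda)$. Adding these bounds to \eqref{eq:start} gives $M(s)\le k-3\varepsilon m(w)+o(m(w))$.
\end{proof}

The queues need only the following regularity property, which holds even when there are cancellations.

\begin{lemma}\label{lem:regular}
W.o.p., all periods $s'\le s''$ near $s$ satisfy
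\[
|M(s')-M(s'')|=O\big(h^3m(d(s',s''))\big)\qquad\text{and}\qquad k-M(s')=O(h^3\beta w_1).
\]
Also, w.o.p.\ only $O(h^3\beta w_1)$ cancelled leases cover $s$.
\end{lemma}

\begin{proof}
Write $M(s')=A_{s'}(s')-g(s')$, where $g$ counts cancelled leases, and put $u=d(s',s'')$. By \eqref{eq:base},
\[
A_{s'}(s')=k-m(0)+\sum_\ell C_\ell(s')+Y_{s'}(s')+O(1).
\]
Lemmas~\ref{lem:det}(b) and~\ref{lem:noise}(a,c) give both bounds for this term. For $g$, it suffices by \eqref{eq:mult} to bound three compensators. We use Lemma~\ref{lem:alarm} and the geometric sums $\sum_{w\le u}w\eta(w)=O(m(u))$ and $\sum_ww=O(w_1)$ over scales.

A cancelled point that arrives in $(s',s'']$ and covers $s''$ has $Vt/k-1\in(-y_t,2\eta(d(t,s''))]$. Alarms of scale at least $u$ have $x_w\le h^2\eta(u)$. So the compensator of these points is at most
\[
O(h^2m(u))+\sum_{w<u}x_w\,O(hw)\Big(1+\frac{u}{kx_w}\Big)=O(h^3m(u)).
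\]

By \eqref{eq:reach}, cancelled points covering $s'$ arrive in the set $T$ of periods $t\le s'$ with $d(t,s')\le2ky_t$. This set has weight $O(w_1)+\sum_wO(hw)=O(hw_1)$, so $|T|/s'=O(h\beta)$. By Lemma~\ref{lem:det}(c), the points from $T$ that are planned to cover $s'$ but not $s''$ have compensator $O(h\beta u+m(u))=O(hm(u))$. These two estimates bound $|g(s')-g(s'')|$.

Finally, $g(s')$ is at most a count with compensator
\[
\sum_{t\in T}\frac kt\big(y_t+2\eta(d(t,s'))\big)\le O(h\beta w_1)+\sum_wx_w\,O(hw)=O(h^3\beta w_1).\qedhere
\]
\end{proof}

\subsection{Analysis of the Queues and Proof of Lemma~\ref{lem:key}}

\begin{lemma}\label{lem:queues}
W.o.p., fewer than $k$ tentative leases cover $s$, and for every $i$ we have $F_i(s)=O(R_i)$ and every lease of queue $i$ covering $s$ began within distance $w_1$ of $s$.
\end{lemma}

\begin{proof}
The parameters satisfy $h^3m(u)=o(\rho_iu+R_i)$ and $h\Lambda=o(R_i)$. By Lemma~\ref{lem:regular}, $M$ changes by $o(\rho_iu+R_i)$ over any window of length $u$ near $s$. By \eqref{eq:mult}, such a window has at least $4\rho_iu-O(h\Lambda)$ points in band $i$, and at most $\rho_iu/5+O(h\Lambda)$ points in all earlier bands together.

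If all queues are empty in period $s$, the first claim is Lemma~\ref{lem:safe}. Otherwise, let $i$ be the largest index with $Q_i(s)>0$. Let $t$ be the last period in which queue $i$ admitted a point, and put $u=d(t,s)\le k^{0.9}$. Then $F_i(t)\ge R_i-2$. Between $t$ and $s$, queue $i$ loses at least $\rho_iu-1$ leases. This offsets the growth of $M$ and of the earlier queues, so $F_i(s)\ge R_i/2>0$.

Immediately after an admission near $s$, we have $Q_i\le k-M=O(h^3\beta w_1)$. A lease admitted then has clock length $O(h^3\beta w_1/\rho_0)\le w_1$, which proves the last claim. Moreover, $Q_i<\sqrt k$ throughout the range of distance $k/10$ before $s$. In this range, queue $i$ is therefore closed only if $F_i<R_i$.

Let $t$ be the last period of the range in which queue $i$ is closed, or the first period of the range if there is none. Put $u=d(t,s)$. In $(t,s]$, queue $i$ admits its whole band, while queues $0,\dots,i$ lose at most $\frac{100}{99}\rho_iu+O(\Lambda)$ leases. Hence
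\[
F_i(s)\le F_i(t)-2\rho_iu+R_i.
\]
In the first case, $F_i(t)<R_i$. In the second, $F_i(t)=O(h^3\beta w_1)$ while $\rho_iu=\Omega(w_1)$. In both cases $F_i(s)\le2R_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $t\le s<k/2$, the real point of period $t$ is regular, with $V<1<\theta(s,t)$ and $V<(k/t)(1-y_t)$. So its lease covers $s$. Now let $s\ge k/2$. Part (i) follows from $\theta\le2k/s$, the bound $k^{0.9}$ on queue leases, and Lemma~\ref{lem:queues}.

We first bound the effect of the long levels. If $e_t$ denotes the long-level correction to $\theta_0(s,t)$, then Lemma~\ref{lem:noise}(b) gives
\[
\sum_t\EE\Big(|e_t|-\frac{xk}{2s}\Big)^+\le\Gamma(x):=\one\{x\le\beta\}\Big(1+\sum_{\ell\text{ long}}O\big(\sqrt\ell\,e^{-\Omega(x\sqrt\ell)}\big)\Big).
\]
Indeed, each level has at most two nodes adjacent to $s$, each contributes $\EE(|c_{\ell,\nu}|-\Omega(x\ell))^+$, and clipping makes this zero for $x>\beta$. We have $\Gamma(0)=O(\sqrt k)$ and $\int\Gamma=O(\Lambda)$.

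\emph{Part} (ii). A regular point with score at most $(1+(1-\varepsilon)x)k/s$ has rank at most $(1+x)k/s$. Let $B$ count the points planned to cover $s$ whose score is larger. By Lemma~\ref{lem:det}(a), splitting the periods at distance $w_1$,
\[
\EE B\le\Phi_0(x)+\Gamma(x)+O(1),\qquad\Phi_0(x)=\int_0^{w_1}\big((1+\varepsilon)\eta(w)-(1-2\varepsilon)x\big)^+\dd w.
\]
By \eqref{eq:cost}, $\int\Phi_0\le(\frac1{12}+O(\varepsilon))\Lambda^2$.

The count in (ii) is at least $M(s)-B$. Put $x_*=10\rho_0/\varepsilon$. For $x<x_*$, we use $\EE(k-M(s))^+=O(h^3\beta w_1)$ from Lemma~\ref{lem:regular}.

For $x\ge x_*$, let $i$ be the largest index with $10\rho_i/\varepsilon\le x$. Then $R_i=O(h^8(\Lambda/x+\Lambda^{3/2}))$. On the event of Lemma~\ref{lem:queues}, the leases of queues $0,\dots,i$ covering $s$ have rank at most $e^\beta(1+b_{i+1})k/s\le(1+x)k/s$. So the count is also at least $k-F_i(s)-B$. We use the first bound on the event of Lemma~\ref{lem:typical} and the second bound off it. The expected count falls short of $k$ by at most
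\[
\EE B+2m(0)+e^{-\Omega(\sqrt\Lambda)}O(R_i)+o(1)\le\EE B+1/x+o(\Lambda^2).
\]
Thus (ii) holds with
\[
\Phi(x)=\Phi_0(x)+\Gamma(x)+O(h^3\beta w_1)\one\{x<x_*\}+\frac{\one\{x\le1\}}{\max\{x,x_*\}}.
\]
By \eqref{eq:cost}, the last three terms have integral $O(h^7\Lambda^{3/2})=o(\Lambda^2)$.

\emph{Part} (iii). The points in question are regular, with $V=U$. A short-level correction is smaller than the second term of $\theta_0$, so $\theta(s,t)\ge k'/s-|e_t|$. The expected number of these points that are not planned to cover $s$ is therefore at most $(m(w_1)-kx/2)^++\Gamma(x)$.

If $x<3\beta$, Lemma~\ref{lem:regular} bounds the expected number of cancelled ones by $O(h^3\beta w_1)$. If $x\ge3\beta$, such a point can be cancelled only by an alarm with $x_w>x$. It then arrives within distance $2kx_w$ of $s$, and its score lies in an interval of length $x_wk/t$. By Lemma~\ref{lem:alarm}, the expected weight of the relevant periods is at most $k^{-\varepsilon}w$. Thus (iii) holds with
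\[
\Psi(x)=\Gamma(x)+O(h^3\beta w_1)\one\{x<3\beta\}+k^{-\varepsilon}\sum_{w:\,x_w>x}wx_w.
\]
Its integral is $o(\Lambda^2)$, since $wx_w^2=\Lambda^{O(1)}$. It vanishes at $1/4$, since $x_w=o(1)$.
\end{proof}

\section{Tightness via the Cost of Rare Shortages}\label{sec:tight}

\begin{theorem}\label{thm:hard}
For every $\alpha\in(0,1/10)$ and all sufficiently large $k$, there is an IID instance on which every policy has competitive ratio at most $1-(\frac16-O(\alpha))\Lambda^2/k$, where the constant in $O(\alpha)$ is absolute.
\end{theorem}

\paragraph{The instance.}
Let $n=k^2$ and $\sigma=1/(\alpha n)$. Let $\lambda(s)$ equal $0$ for $s\le(1-\alpha)n$, increase with slope $\sigma$ on $[(1-\alpha)n,n]$, and equal $1$ afterwards. The values are $X_t=\lambda(k/U_t)$, where the $U_t$ are now independent uniform variables that the policy may observe.

Write $\lambda(k/u)=\mu([u,1])$, where $\mu$ is a probability measure on $[k/n,k/((1-\alpha)n)]$, and define
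\[
\bar E=\sum_{s\le n}\int\min\{k,sq\}\dd\mu(q)=\sum_{s\le n}\big(k\lambda(s)+s\,\EE(X_1-\lambda(s))^+\big).
\]
The benchmark $E_{n,k}$ is obtained by replacing $\min\{k,sq\}$ with $\EE\min\{k,N\}$, where $N$ is binomial with parameters $(s,q)$. The variance of $N$ is at most $2k$, so the difference is $O(\min\{\sqrt k,k/|k-sq|\})$. Summing over $s$ gives
\begin{equation}\label{eq:bench}
\bar E-O(n\Lambda)\le E_{n,k}\le\bar E\le\big(\tfrac12+O(\alpha)\big)kn.
\end{equation}

Fix a policy. Let $a_{ts}$ indicate that the lease of period $t$ covers $s$, and let $I_s$ be the number of idle units in period $s$. The expected reward of the policy is $\bar E-\mathcal R$, where $\mathcal R=\sum_s\EE\Delta_s$ and
\begin{equation}\label{eq:regret}
\Delta_s=\lambda(s)I_s+\sum_{t\le s}(X_t-\lambda(s))^+(1-a_{ts})+\sum_{t\le s}(\lambda(s)-X_t)^+a_{ts}.
\end{equation}
By \eqref{eq:bench}, it suffices to prove $\mathcal R\ge(\frac1{12}-O(\alpha))n\Lambda^2$. We may assume that $\mathcal R\le n\Lambda^2$.

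\paragraph{Every policy keeps a reserve.}
Let $\mathcal S$ be the set of periods in $[(1-\alpha+\alpha^2)n,(1-\alpha^2)n]$. For $w\in[k^\alpha,k^{2/3-\alpha}]$, define
\[
L_\alpha(w)=\ln(k/w^{3/2})-\alpha\Lambda>0,\qquad m_\alpha(w)=\sqrt{2wL_\alpha(w)}.
\]
The \emph{$w$-window} of $s\in\mathcal S$ consists of the last $\lfloor ws/k\rfloor$ periods up to $s$. An arrival is \emph{strong} for $s$ if $U_t\le k/s$, and \emph{weak} otherwise. Let $G_s(w)$ count the weak arrivals in the window whose leases cover $s$.

\begin{lemma}\label{lem:reserve}
Uniformly in $w\in[k^\alpha,k^{2/3-\alpha}]$,
\[
\sum_{s\in\mathcal S}\EE[I_s+G_s(w)]\ge(1-o(1))\,|\mathcal S|\,m_\alpha(w).
\]
\end{lemma}

\begin{proof}
Write the number of strong arrivals in the window as $\bar w+\xi$, where $\bar w\in(w-1,w]$ is its mean. Let $B_s$ be $k-\bar w$ minus the number of leases that cover $s$ and were granted before the window. Let $K\ge0$ count the strong arrivals in the window whose leases do not cover $s$. Then
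\[
0\le I_s+G_s(w)=B_s-\xi+K.
\]
The arrivals in the window are independent of $B_s$, so $\EE[I_s+G_s(w)]\ge\EE B_s^+$. It suffices to show that $\sum_{s\in\mathcal S}\Pr(B_s<m_\alpha(w))=o(n)$.

The number of strong arrivals is binomial, with variance $(1-o(1))w$ and $w\ge k^\alpha$. Stirling's formula, applied to $\lfloor\sqrt w\rfloor$ consecutive values, gives
\[
\Pr\big(\xi\ge m_\alpha(w)+\sqrt w\big)\ge e^{-L_\alpha(w)-o(\Lambda)}\ge w^{3/2}k^{-1+\alpha/2}.
\]
If this event occurs and $B_s<m_\alpha(w)$, then $K\ge\sqrt w$.

Put $z=1/(8\sqrt w)$. The number of strong arrivals in the window with $k/U_t<s+zn$ has mean at most $\sqrt w/4$. It exceeds $\sqrt w/2$ with probability $e^{-\Omega(\sqrt w)}$. Hence, given $B_s<m_\alpha(w)$, the following holds with probability at least $\frac12w^{3/2}k^{-1+\alpha/2}$: at least $\sqrt w/2$ arrivals in the window have $X_t\ge\lambda(s+zn)$ and a lease that does not cover $s$.

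Such a lease covers no later period either. Summed over the periods from $s$ to $s+zn\le n$, the arrival contributes at least $\sigma(zn)^2/2\ge n/(128w)$ to the second term of \eqref{eq:regret}. Each arrival lies in the $w$-windows of at most $wn/k$ periods. Therefore
\[
\mathcal R\ge\frac{k}{wn}\cdot\frac{w^{3/2}k^{-1+\alpha/2}}{2}\cdot\frac{\sqrt w}{2}\cdot\frac{n}{128w}\sum_{s\in\mathcal S}\Pr(B_s<m_\alpha(w))=\frac{k^{\alpha/2}}{512}\sum_{s\in\mathcal S}\Pr(B_s<m_\alpha(w)).
\]
Since $\mathcal R\le n\Lambda^2$, the sum is $o(n)$.
\end{proof}

\paragraph{Filling the reserve is costly.}
We now combine the bounds of Lemma~\ref{lem:reserve} over all window sizes.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eta_\alpha(w)=\sqrt{L_\alpha(w)/(2w)}$ on $[k^\alpha,k^{2/3-\alpha}]$. Extend it by a constant to the left and by zero to the right. Write $\eta_\alpha(w)=\kappa([w,\infty))$ for a measure $\kappa$ on this interval. The density of $\kappa$ is at least $\eta_\alpha(w)/(2w)$, and $\eta_\alpha(0)=o(1)$.

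Fix $s\in\mathcal S$. Period $t\le s$ lies in the $w$-window exactly when $w_t:=(s-t+1)k/s\le w$. Put $\pi_t=\sigma s\,\eta_\alpha(w_t)$. For a weak arrival,
\[
(\lambda(s)-X_t)a_{ts}\ge\pi_ta_{ts}-(\pi_t-\lambda(s)+X_t)^+.
\]
If $U_t=(1+y)k/s$ with $y>0$, then $\lambda(s)-X_t=\min\{\lambda(s),\sigma sy/(1+y)\}$. Also $\lambda(s)\ge\alpha>\sigma s\,\eta_\alpha(0)$. So the last term above, restricted to weak arrivals, has expectation $(1+o(1))\sigma s\,(k/s)\,\eta_\alpha(w_t)^2/2$. Summing over $t$ and including the idle units in \eqref{eq:regret},
\[
\EE\Delta_s\ge\sigma s\Big(\int\EE[I_s+G_s(w)]\dd\kappa(w)-(1+o(1))\int_0^\infty\frac{\eta_\alpha^2}{2}\Big).
\]
Let
\[
\Xi=\int_{k^\alpha}^{k^{2/3-\alpha}}\frac{L_\alpha(w)}{4w}\dd w=\Big(\frac1{12}-O(\alpha)\Big)\Lambda^2.
\]
Since $m_\alpha\eta_\alpha=L_\alpha$, we have $\int m_\alpha\dd\kappa\ge2\Xi$. Moreover, $\int_0^\infty\eta_\alpha^2/2=\Xi+O(\Lambda)$. Finally, $(1-\alpha)/\alpha\le\sigma s\le1/\alpha$ and $|\mathcal S|=(\alpha-2\alpha^2)n+O(1)$. Summing over $s\in\mathcal S$ and applying Lemma~\ref{lem:reserve} yields $\mathcal R\ge(1-O(\alpha))n\Xi$, as required.
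\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:policy} and~\ref{thm:hard} with $\gamma_k^{\mathrm{ro}}\le\gamma_k$. Let $k\to\infty$, and then let $\varepsilon,\alpha\to0$.
\end{proof}

\begin{remark}
The improvement over $1/\sqrt k$ comes from summing over periods. If only one period is rewarded, the problem is the selling problem. Likewise, for independent non-identical values, appending many periods of value zero recovers the $k$-unit prophet inequality. In both cases a loss of order $1/\sqrt k$ is unavoidable.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Abels et al.(2023)]{APS23} A. Abels, E. Pitschmann, and D. Schmand. Prophet inequalities over time. \emph{EC}, 2023. arXiv:2211.10471.
\bibitem[Alaei(2014)]{Alaei14} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM J. Comput.}, 43(2), 2014.
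\bibitem[Arlotto and Gurvich(2019)]{AG19} A. Arlotto and I. Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems}, 9(3), 2019.
\bibitem[Besbes et al.(2022)]{BKK22} O. Besbes, Y. Kanoria, and A. Kumar. Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. arXiv:2205.09078.
\bibitem[Bray(2019)]{Bray19} R. L. Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. arXiv:1912.08917.
\bibitem[Bray(2026)]{Bray26} R. L. Bray. The lookahead required to bound costs in the overloaded loss network is $\Theta(\log(N)/N)$. arXiv:2601.14538.
\bibitem[Chi and Perez-Salazar(2026)]{CPS26} Q. Chi and S. Perez-Salazar. Online contract selection for continual coverage. arXiv:2605.16601.
\bibitem[Cristi and Oren(2024)]{CO24} A. Cristi and S. Oren. Planning against a prophet: A graph-theoretic framework for making sequential decisions. \emph{EC}, 2024.
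\bibitem[Disser et al.(2020)]{Disser20} Y. Disser, J. Fearnley, M. Gairing, O. G\"obel, M. Klimm, D. Schmand, A. Skopalik, and A. T\"onnis. Hiring secretaries over time: The benefit of concurrent employment. \emph{Math. Oper. Res.}, 45(1), 2020.
\bibitem[Fiat et al.(2015)]{Fiat15} A. Fiat, I. Gorelik, H. Kaplan, and S. Novgorodov. The temp secretary problem. \emph{ESA}, 2015.
\bibitem[Hajiaghayi et al.(2007)]{HKS07} M. Hajiaghayi, R. Kleinberg, and T. Sandholm. Automated online mechanism design and prophet inequalities. \emph{AAAI}, 2007.
\bibitem[Hill and Kertz(1982)]{HK82} T. P. Hill and R. P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Ann. Probab.}, 10, 1982.
\bibitem[Hoeffding(1963)]{Hoeffding63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem[Jasin and Kumar(2012)]{JK12} S. Jasin and S. Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. \emph{Math. Oper. Res.}, 37(2), 2012.
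\bibitem[Jiang et al.(2022)]{JMZ22} J. Jiang, W. Ma, and J. Zhang. Tightness without counterexamples: A new approach and new results for prophet inequalities. arXiv:2205.00588.
\bibitem[Jiang et al.(2025)]{JMZ25} J. Jiang, W. Ma, and J. Zhang. Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. \emph{Oper. Res.}, 2025.
\bibitem[Kesselheim and T\"onnis(2016)]{KT16} T. Kesselheim and A. T\"onnis. Think eternally: Improved algorithms for the temp secretary problem and extensions. \emph{ESA}, 2016.
\bibitem[Kingman(1962)]{Kingman62} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika}, 49, 1962.
\bibitem[Kleinberg(2005)]{Kleinberg05} R. Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. \emph{SODA}, 2005.
\bibitem[Krengel and Sucheston(1977)]{KS77} U. Krengel and L. Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.}, 83, 1977.
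\bibitem[Perez-Salazar and Verdugo(2024)]{PSV24} S. Perez-Salazar and V. Verdugo. Optimal guarantees for online selection over time. arXiv:2408.11224.
\bibitem[Spitzer(1956)]{Spitzer56} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82, 1956.
\bibitem[Xie et al.(2025)]{XGK25} X. Xie, I. Gurvich, and S. K\"u\c{c}\"ukyavuz. Dynamic allocation of reusable resources: Logarithmic regret in overloaded networks. \emph{Oper. Res.}, 2025.
\bibitem[Zhang(2026)]{Zhang26} J. Zhang. Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.
\end{thebibliography}

\appendix
\section{Proofs Deferred from Section~\ref{sec:policy}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
A block containing $t$ has $\Theta(\ell t/k)$ periods. A correction of level $\ell$ therefore has size $O((k/t)\bar c_\ell/\ell)$, and its slope in $\tau(s)$ is $O((k/t)\bar c_\ell/\ell^2)$. It acts at distances $w\in(\ell,4\ell)$.

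If $\ell$ is short, then $w<w_1$ and $\bar c_\ell/\ell=\Lambda^{1/3}\ell^{-1/2}=o(\eta(w))$. Since $L$ is nonincreasing, $-\eta'(w)=\Omega(\Lambda^{1/2}\ell^{-3/2})$, which dominates $\bar c_\ell/\ell^2$. If $\ell$ is long, then $w_1^{3/2}=k\Lambda^{3/4}$ gives $\bar c_\ell/\ell=o(\beta)$ and $\bar c_\ell/\ell^2=o(1/k)$. The term $k'/s$ decreases in $\tau(s)$ at rate $\Omega((k/t)/k)$ in this range. In both cases, the baseline decreases faster than the correction varies, and its only jump is downward. This proves (a).

For (b), the short levels contribute $O(\min\{u\Lambda^{-2/3},\sqrt u\,\Lambda^{1/3}\})$, and the long levels contribute at most $u\sum_{\ell\text{ long}}\bar c_\ell/\ell=o(\beta u)$. Compare with \eqref{eq:orders}.

For (c), the term $k'/s$ contributes at most $u/s'$ per period. The second term of $\theta_0$ contributes nonnegative amounts, whose sum over all $t\le s'$ is at most $\int_0^u\eta+O(1)$. The corrections contribute at most
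\[
\sum_{\ell,\nu}\bar c_\ell\,|\phi_{\ell,\nu}(s')-\phi_{\ell,\nu}(s'')|\le2\sum_\ell\bar c_\ell\min\{1,u/\ell\},
\]
which is bounded by (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alarm}]
Consider a clock interval of length $\varepsilon w$, which we call a \emph{cell}. Whether an alarm of scale $w$ sounds in the cell depends only on a window of length $(1+\varepsilon)w$, whose weight is $v\le(1+\varepsilon)(w+w_0)$.

For $t$ in this window, let $W_t$ be the maximum of $S_t-S_{t_0}$ over $t_0\le t$ in the window. For $a>0$, the process $e^{aW_t}$ is a submartingale. Its final value is the maximum of the exponential of the time-reversed walk. By Doob's $L^2$ inequality, this has expectation at most $4e^{v(e^a-1-a)}$.

Take $a=\sqrt{2L(w)/(w+w_0)}=o(1)$. By Doob's maximal inequality and \eqref{eq:orders}, an alarm sounds in the cell with probability at most
\[
4\exp\big(-a(1-8\varepsilon)m(w)+v(e^a-1-a)\big)\le4e^{-(1-18\varepsilon)L(w)}=O\big(w^{3/2}k^{-1-14\varepsilon}\big),
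\]
where the last step uses $L\le2\Lambda$.

Alarms in force in the given interval sound in one of $O(kx_w/w)\le\Lambda^{O(1)}k/w^{3/2}$ cells. The expected number of these cells in which an alarm sounds is therefore at most $k^{-13\varepsilon}$, which proves the first claim.

The cells split into $O(1)$ families with pairwise disjoint windows, and the events within a family are independent. A family has at least $h$ sounding cells with probability at most $k^{-13\varepsilon h}$. Each sounding cell puts periods of total weight $O(w)$ under an alarm, which proves the second claim.
\end{proof}

\end{document}
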